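\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question1}{Question 1}
\newtheorem*{question2}{Question 2}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{lin}

\title[Bidual octahedral renormings via Bessel's inequality]
{Bidual octahedral renormings\\ via Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the theorem of Langemets and
L\'opez-P\'erez that a separable Banach space containing $\ell_1$ has an
equivalent norm with octahedral bidual. The argument rests on Bessel's
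inequality on a finite probability space and makes no use of separability.
Thus it answers a question of Godefroy (1989) for all real Banach spaces.
It follows that any dual space which is not strongly regular has an
equivalent dual norm with the strong diameter two property.
\end{abstract}

\maketitle

\section{Introduction}

Whether a Banach space contains $\ell_1$ can be read from the geometry of its
equivalent norms. Following G.~Godefroy and B.~Maurey (see \cite{G}), a Banach
space $X$, or its norm, is \emph{octahedral} when to each finite-dimensional
subspace $E\subset X$ and each $\varepsilon>0$ there corresponds a unit vector
$y\in X$ with
\[
\|x+y\|\geq(1-\varepsilon)(\|x\|+1)\qquad(x\in E).
\]
By \cite[Theorem~II.4]{G}, the spaces with an equivalent octahedral norm are
exactly those containing an isomorphic copy of $\ell_1$. Octahedrality need not
pass to the bidual, as $C([0,1])$ shows, and Godefroy asked whether a suitable
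choice of the norm repairs this.

\begin{question1}[see {\cite[Remark~II.5]{G}}]
Does every Banach space containing $\ell_1$ admit an equivalent norm whose
bidual norm is octahedral?
\end{question1}

The question has a dual form. A Banach space has the \emph{strong diameter two
property} (SD2P) when all convex combinations of slices of its unit ball have
diameter two, and this happens precisely when its dual is octahedral
\cite[Corollary~2.2]{BLR}. At the other extreme, a space is \emph{strongly
regular} when each of its nonempty closed bounded convex subsets has convex
combinations of slices of arbitrarily small diameter. A dual space $X^*$ fails
to be strongly regular exactly when $X$ contains $\ell_1$
\cite[Corollary~VI.18]{GGMS}. So Question~1 is the version for dual spaces and
dual norms of the next one.

\begin{question2}[see \cite{BLR2}]
Does the failure of strong regularity always yield an equivalent norm with the
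SD2P?
\end{question2}

J.~Becerra Guerrero, G.~L\'opez-P\'erez and A.~Rueda Zoca answered the dual form
of Question~1 for separable $X$ with $2-\varepsilon$ in place of $2$
\cite[Proposition~2.11]{BLR}. The exact result is due to J.~Langemets and
G.~L\'opez-P\'erez.

\begin{theorem*}[see {\cite[Theorem~4.2]{LL}}]
A separable Banach space containing $\ell_1$ admits an equivalent norm whose
bidual norm is octahedral.
\end{theorem*}

Their proof, the only one known to us, starts from a $w^*$-compact convex set of
measures on the Cantor set $\Delta$ constructed by M.~Talagrand
\cite[Theorem~4.6]{SSW}. The slices of this set are analysed by means of
\cite[Lemma~4.8]{SSW}, its linear span is made into a dual Banach space, and the
predual of that space is used to renorm $C(\Delta)$. The result is then carried
over to $X$ by the theorem that $C(\Delta)$ is a quotient of every separable
space containing $\ell_1$ (see \cite{DGH}). This last step is not available for
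general $X$. The non-separable case is left open in \cite{LL}, even for
$\ell_\infty$, and is recorded as open in \cite{CLL}.

The aim of this note is a direct proof, which needs none of these steps and works
in every Banach space containing $\ell_1$. We write down an equivalent norm
$\tn{\cdot}$ and vectors $e_n$ with $\tn{e_n}\to1$ such that
\begin{equation}\label{eq:intro}
\sum_{n=1}^\infty\frac1n\bigl(\tn{x}+\tn{e_n}-\tn{x+e_n}\bigr)^2\leq\|x\|^2
\qquad(x\in X).
\end{equation}
Unlike octahedrality, a uniform bound of this kind is inherited by the bidual.
There it forces octahedrality, because the harmonic series diverges.

Two ingredients come from the earlier work. Our measures are finite versions of
Talagrand's biased product measures, and the idea of changing the bias of a single
coordinate belongs to the same construction (see \cite{SSW} and
\cite[Section~3]{LL}). Our norm is the sum of a seminorm and the distance to a copy
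of $\ell_1$, as in \cite{KSW} and \cite[Proposition~2.4]{LL}. What we add is
inequality \eqref{eq:intro} and the observation that it survives both a limit of
seminorms and the passage to the bidual. This allows the whole computation to be
done on a finite set.

The note is arranged as follows. In Section~2 we show that an inequality like
\eqref{eq:intro} makes the bidual octahedral. In Section~3 we prove such an
inequality for functions on a finite cube. Section~4 transfers it to any space
containing $\ell_1$, which answers Question~1 (Theorem~\ref{thm:main}), and lists
some consequences. The proof of Theorem~\ref{thm:main} uses only the theorems of
Hahn--Banach, Goldstine and Mazur, Bessel's inequality, and a limit along an
ultrafilter.

All spaces are real, as in \cite{LL}. We write $B_X$ and $S_X$ for the closed unit
ball and the unit sphere of $X$, and $\lin A$ for the linear span of a set $A$. We
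regard $X$ as a subspace of $X^{**}$. The phrase ``$X$ contains $\ell_1$'' always
refers to an isomorphic copy.

\section{Previous results}

The two lemmas of this section are standard, and we prove them only to keep the
note self-contained. The first one says that octahedrality can be tested on finite
sets.

\begin{lemma}[see {\cite[Proposition~2.1]{HLP}}]\label{lem:test}
Let $Y$ be a Banach space. Suppose that for each finite set $F\subset S_Y$ and each
$\varepsilon>0$ some $y\in S_Y$ satisfies $\|u+y\|\geq2-\varepsilon$ for all
$u\in F$. Then $Y$ is octahedral.
\end{lemma}

\begin{proof}
Let $E\neq\{0\}$ be a finite-dimensional subspace of $Y$. Taking for $F$ an
$\varepsilon$-net of $S_E$, we get $y\in S_Y$ with $\|u+y\|\geq2-2\varepsilon$ for
all $u\in S_E$. If $t\geq0$ and $c=\max\{t,1\}$, then
\begin{align*}
\|tu+y\|&\geq c\|u+y\|-(c-t)-(c-1)\\
&\geq t+1-2c\varepsilon\geq(1-2\varepsilon)(t+1).\qedhere
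\end{align*}
\end{proof}

The second one is an easy case of the principle of local reflexivity \cite{LR}.

\begin{lemma}\label{lem:local}
Let $X$ be a Banach space, $u\in B_{X^{**}}$, $e_1,\dots,e_m\in X$ and $\eta>0$.
Then there is $x\in B_X$ such that
\[
\|x\|\geq\|u\|-\eta\quad\text{and}\quad
\|x+e_n\|\leq\|u+e_n\|+\eta\quad(1\leq n\leq m).
\]
\end{lemma}

\begin{proof}
Pick $x^*\in B_{X^*}$ with $u(x^*)>\|u\|-\eta$ and consider the convex sets
\begin{align*}
C_0&=\{x\in B_X\colon x^*(x)>\|u\|-\eta\},\\
C_n&=\{x\in X\colon\|x+e_n\|\leq\|u+e_n\|\}\qquad(1\leq n\leq m).
\end{align*}
By Goldstine's theorem, $u$ lies in the $w^*$-closure of each of them. Hence $0$
lies in the weak closure of the convex set
\[
\{(x_0-x_1,\dots,x_0-x_m)\colon x_n\in C_n\text{ for }0\leq n\leq m\}\subset X^m,
\]
and so, by Mazur's theorem, in its norm closure. Choose $x_n\in C_n$ with
$\|x_0-x_n\|\leq\eta$ for all $n$, and take $x=x_0$.
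\end{proof}

We can now state our criterion for the bidual to be octahedral. Its hypothesis
involves only vectors of $X$.

\begin{proposition}\label{prop:criterion}
Let $(e_n)$ be a sequence in a Banach space $X$ with $\|e_n\|\to1$. Assume that,
for some constant $K$,
\begin{equation}\label{eq:criterion}
\sum_{n=1}^\infty\frac1n\bigl(\|x\|+\|e_n\|-\|x+e_n\|\bigr)^2\leq K
\end{equation}
for all $x\in B_X$. Then \eqref{eq:criterion} holds for all $x\in B_{X^{**}}$, and
$X^{**}$ is octahedral.
\end{proposition}

\begin{proof}
For $u\in X^{**}$ put $d_n(u)=\|u\|+\|e_n\|-\|u+e_n\|\geq0$. Given
$u\in B_{X^{**}}$, $m\in\N$ and $\eta>0$, Lemma~\ref{lem:local} provides $x\in B_X$
with $d_n(x)\geq d_n(u)-2\eta$ for $n\leq m$. Therefore
\[
\sum_{n=1}^m\frac1n\bigl(\max\{d_n(u)-2\eta,0\}\bigr)^2\leq K.
\]
Letting $\eta\to0$ and then $m\to\infty$, we obtain the first assertion.

Now let $u_1,\dots,u_k\in S_{X^{**}}$ and $\delta_n=\max_{i\leq k}d_n(u_i)$. Then
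$\sum_n\delta_n^2/n\leq kK$. As $\sum_n1/n=\infty$, we must have
$\liminf_n\delta_n=0$. For large $n$ the unit vector $y_n=e_n/\|e_n\|$ is defined,
and
\[
\min_{i\leq k}\|u_i+y_n\|\geq1+\|e_n\|-\delta_n-\bigl|1-\|e_n\|\bigr|.
\]
The right-hand side tends to $2$ along a subsequence, so Lemma~\ref{lem:test}
applies to $X^{**}$.
\end{proof}

\section{Talagrand measures on a finite cube}

Put $\rho_n=n/(n+2)$ for $n\geq1$, so that $\rho_n\geq1/3$ and $\rho_n\to1$. Fix
$N\in\N$. Let $\Delta_N=\{-1,1\}^N$, let $C(\Delta_N)$ be the space of real
functions on $\Delta_N$ with the maximum norm, and let $f_n(\omega)=\omega_n$,
$n\leq N$, be the coordinate functions. For $\theta\in\Delta_N$ define a
probability $\mu_\theta$ on $\Delta_N$ by
\[
\mu_\theta(\{\omega\})=\prod_{n=1}^N\frac{1+\rho_n\theta_n\omega_n}{2},
\]
and write $\mu_\theta(f)$ for the integral of $f$. Under $\mu_\theta$ the
coordinates are independent and $\mu_\theta(f_n)=\rho_n\theta_n$. The $n$th factor
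is Talagrand's two-point measure with weights $1/s$ and $(s-1)/s$, where $s=n+2$.

Consider the seminorm
\[
q_N(f)=\max_{\theta\in\Delta_N}|\mu_\theta(f)|\qquad(f\in C(\Delta_N)).
\]
Directly from the definition,
\begin{equation}\label{eq:basic}
q_N(f)\leq\|f\|_\infty\quad\text{and}\quad
q_N\Bigl(\sum_{n=1}^Na_nf_n\Bigr)=\sum_{n=1}^N\rho_n|a_n|.
\end{equation}

The next lemma takes the place of \cite[Lemma~4.8]{SSW} and of the study of slices
built on it. The orthogonality argument in its proof is the familiar one for
Fourier coefficients on a biased cube (see, e.g., \cite[Chapter~8]{O}).

\begin{lemma}\label{lem:cube}
Every $f\in C(\Delta_N)$ satisfies
\[
\sum_{n=1}^N\frac1n\bigl(q_N(f)+\rho_n-q_N(f+f_n)\bigr)^2\leq\|f\|_\infty^2.
\]
\end{lemma}

\begin{proof}
Choose $\theta\in\Delta_N$ and $\sigma\in\{-1,1\}$ with
$q_N(f)=\sigma\mu_\theta(f)$. Let $\theta^n$ be obtained from $\theta$ by setting
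its $n$th coordinate equal to $\sigma$. Then, for all $g\in C(\Delta_N)$,
\begin{equation}\label{eq:density}
\mu_{\theta^n}(g)=\mu_\theta(g)+\mu_\theta(gh_n),\quad\text{where }
h_n(\omega)=\frac{1+\rho_n\sigma\omega_n}{1+\rho_n\theta_n\omega_n}-1.
\end{equation}
In particular,
\[
q_N(f+f_n)\geq\sigma\mu_{\theta^n}(f)+\sigma\mu_{\theta^n}(f_n)
=q_N(f)+\sigma\mu_\theta(fh_n)+\rho_n.
\]
Together with the triangle inequality and $q_N(f_n)=\rho_n$, this gives
\begin{equation}\label{eq:defect}
0\leq q_N(f)+\rho_n-q_N(f+f_n)\leq|\mu_\theta(fh_n)|.
\end{equation}

Taking $g=1$ in \eqref{eq:density} we get $\mu_\theta(h_n)=0$. Taking $g=h_n$ we
then get
\[
\mu_\theta(h_n^2)=\mu_{\theta^n}(h_n)\leq\max h_n
\leq\frac{1+\rho_n}{1-\rho_n}-1=n.
\]
Since $h_n$ depends only on $\omega_n$, independence yields
$\mu_\theta(h_nh_k)=0$ for $n\neq k$. So the functions $h_n/\sqrt n$ are pairwise
orthogonal and have norm at most one in $L_2(\mu_\theta)$. By Bessel's inequality,
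\[
\sum_{n=1}^N\frac1n|\mu_\theta(fh_n)|^2\leq\mu_\theta(f^2)\leq\|f\|_\infty^2,
\]
and \eqref{eq:defect} finishes the proof.
\end{proof}

\section{Main results}

The bound in Lemma~\ref{lem:cube} does not depend on $N$, and it has the form
required in Proposition~\ref{prop:criterion}. It remains to pull it back to $X$.

\begin{theorem}\label{thm:main}
Every Banach space $X$ containing $\ell_1$, separable or not, admits an equivalent
norm whose bidual norm is octahedral.
\end{theorem}

\begin{proof}
Choose a sequence $(e_n)$ in $X$ and $M\geq1$ such that
\[
\sum_n|a_n|\leq\Bigl\|\sum_na_ne_n\Bigr\|\leq M\sum_n|a_n|
\]
for all finitely supported real sequences $(a_n)$, and put
$Z=\lin\{e_n\colon n\in\N\}$. For $N\in\N$ and $\omega\in\Delta_N$, the left
inequality and the Hahn--Banach theorem give $x^*_\omega\in B_{X^*}$ with
$x^*_\omega(e_n)=\omega_n$ for $n\leq N$. Define
\[
T_N\colon X\to C(\Delta_N),\qquad(T_Nx)(\omega)=x^*_\omega(x).
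\]
Then $\|T_N\|\leq1$ and $T_Ne_n=f_n$ for $n\leq N$. Fix a free ultrafilter
$\mathcal U$ on $\N$ and set
\[
q(x)=\lim_{N\to\mathcal U}q_N(T_Nx),\qquad
\tn{x}=q(x)+\dist(x,Z),
\]
where the distance is taken in the original norm. Both $q$ and $\tn{\cdot}$ are
seminorms on $X$.

We check that $\tn{\cdot}$ is an equivalent norm. By \eqref{eq:basic} we have
$q(x)\leq\|x\|$, so $\tn{x}\leq2\|x\|$. Again by \eqref{eq:basic}, each
$z=\sum_na_ne_n\in Z$ satisfies $q(z)=\sum_n\rho_n|a_n|$, so $\|z\|\leq3Mq(z)$.
Hence, for $x\in X$ and $z\in Z$,
\[
\|x\|\leq\|x-z\|+3Mq(z)\leq(1+3M)\|x-z\|+3Mq(x).
\]
Taking the infimum over $z$ gives $\|x\|\leq(1+3M)\tn{x}$.

Since $e_n\in Z$, we have $\tn{e_n}=\rho_n\to1$ and
$\dist(x+e_n,Z)=\dist(x,Z)$. Thus, for $x\in X$ and $m\in\N$,
\begin{multline*}
\sum_{n=1}^m\frac1n\bigl(\tn{x}+\tn{e_n}-\tn{x+e_n}\bigr)^2\\
=\lim_{N\to\mathcal U}\sum_{n=1}^m\frac1n
\bigl(q_N(T_Nx)+\rho_n-q_N(T_Nx+f_n)\bigr)^2\leq\|x\|^2,
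\end{multline*}
by Lemma~\ref{lem:cube} applied to $T_Nx$ for $N\geq m$. This proves
\eqref{eq:intro}. So $(X,\tn{\cdot})$ satisfies the hypothesis of
Proposition~\ref{prop:criterion} with $K=(1+3M)^2$, and its bidual is octahedral.
\end{proof}

In particular $\ell_\infty$ has such a norm, which answers a question raised at the
end of \cite{LL}. Moreover, the argument does not stop at the second dual.

\begin{corollary}
Under the norm constructed in Theorem~\ref{thm:main}, all duals of $X$ of even order
are octahedral, and all duals of odd order have the SD2P.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:criterion}, inequality \eqref{eq:criterion} passes from a
space to its bidual with the same $(e_n)$ and $K$. Induction gives the first
assertion. The second follows because a space has the SD2P if and only if its dual
is octahedral \cite[Corollary~2.2]{BLR}.
\end{proof}

We also obtain a positive answer to Question~2 for all dual spaces. For separable
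$X$ the next statement is contained in \cite[Corollary~4.4]{LL}.

\begin{corollary}
For an arbitrary Banach space $X$, these conditions are equivalent:
\begin{itemize}
\item[(i)] $X$ contains $\ell_1$;
\item[(ii)] $X^{**}$ is octahedral for some equivalent norm on $X$;
\item[(iii)] $X^*$ has the SD2P for some equivalent norm on $X$;
\item[(iv)] $X^*$ is not strongly regular.
\end{itemize}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) is Theorem~\ref{thm:main}, and (ii)$\Rightarrow$(iii) is the
duality just quoted. Under (iii), the new dual unit ball witnesses (iv). Finally,
(iv)$\Rightarrow$(i) is part of \cite[Corollary~VI.18]{GGMS}.
\end{proof}

Our construction takes place in the predual, so it does not decide Question~2 for
spaces that are not isomorphic to a dual space.

\end{document}
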